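# A complete classification of Lorentz space bounds for Hardy–Littlewood maximal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which sets of triples $(p,q,r)\in(1,\infty)\times(0,\infty]^2$ can be the set where a Hardy–Littlewood maximal operator on a metric measure space maps $L^{p,q}$ to $L^{p,r}$. The centered and uncentered operators are classified jointly, and every possibility occurs on a graph with counting measure. This solves the boundary problem left open by Kosz. For each fixed $p$ we also classify the operator norms, as functions of $(q,r)$, up to constants independent of the space.

## 1. Introduction

A *space* is an infinite metric space $X$ with a Borel measure $\mu$ for which all open balls have finite positive measure. (On finite spaces every bound considered here holds.) Write $\langle f\rangle_E$ for the average of $|f|$ over $E$, and put
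$$Mf(x)=\sup_{s>0}\langle f\rangle_{B(x,s)},\qquad \widetilde Mf(x)=\sup_{\text{balls }B\ni x}\langle f\rangle_B .$$
Throughout,
$$1<p<\infty,\qquad 0<q,r\le\infty,\qquad u=1/q,\qquad w=1/r .$$
For an operator $\mathcal M$, the symbol $\|\mathcal M\|$ denotes its norm from $L^{p,q}$ to $L^{p,r}$. Constants in $\lesssim$ and $\approx$ depend **only on $p,q,r$**. Let
$$\Omega^p(X)=\{(u,w):\|M\|<\infty\},\qquad \widetilde\Omega^p(X)=\{(u,w):\|\widetilde M\|<\infty\}.$$

### Previous results

Following examples of Li [6], Kosz [3] classified the ranges of $p\ge1$ for which $M$ and $\widetilde M$ have strong, weak and restricted weak type. He studied general second indices in [2] and [1]; see also his thesis [4].

The best previous result known to me is that of [1], which concerns $M$ and $q,r\ge1$. The relative boundary of $\Omega^p(X)\cap[0,1]^2$ is either empty, or consists of a vertical segment $u=\delta$ and the graph of a concave nondecreasing function $F$ with $F(u)\le u$. For every such $F$, the region $\{u\ge\delta,\ w\le F(u)\}$ occurs, as do its variants with strict inequalities.

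This leaves open which boundary points can belong to the region. Kosz remarks that, for strictly concave $F$, a set with countable closure can be removed from the graph. He adds that a full description is "probably very difficult" [1, Section 6].

### New results

Put
$$\Gamma=\{(u,w):0\le w\le u<\infty\},\qquad Q=[0,\infty)\times(-\infty,0],\qquad \hat w=\max(1,w).$$
Given $0<\alpha<1<\beta<\infty$, define $\theta,\gamma\in(0,1)$ by
$$\gamma=(1-\theta)\alpha+\theta=\theta\beta .\tag{1}$$
Thus $\gamma=\alpha\beta/(\alpha+\beta-1)$, and the segment from $(\alpha,0)$ to $(1,\beta)$ crosses the diagonal at $(\gamma,\gamma)$.

A set $\Omega\subset\Gamma$ is *admissible* if:

- **(R1)** $\Omega$ is convex and $F_\sigma$.
- **(R2)** $(\Omega+Q)\cap\Gamma\subset\Omega$.
- **(R3)** If $(u,w)\in\Omega$, then $(\hat w,w)\in\Omega$.
- **(R4)** If $0<\alpha<1<\beta$ and $(\alpha,0),(\beta,\beta)\in\Omega$, then $(\gamma,\gamma)\in\Omega$.

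A family $(\Omega^p)_{1<p<\infty}$ is *admissible* if each member is admissible and $\Omega^p\ne\emptyset$ implies $\Omega^{p_1}=\Gamma$ for all $p_1>p$.

**Theorem 1.** *Two families $(\Omega^p)$ and $(\widetilde\Omega^p)$ equal $(\Omega^p(X))$ and $(\widetilde\Omega^p(X))$ for some space $X$ if and only if both are admissible and $\widetilde\Omega^p\subset\Omega^p$ for every $p$. One can take $X$ to be a connected locally finite graph with the path metric and counting measure.*

There is also a quantitative version. A *profile* is a function $\phi:\Gamma\to[0,\infty]$ such that:

- **(P1)** $\phi$ is convex and lower semicontinuous (lsc).
- **(P2)** $\phi$ is nonincreasing in $u$ and nondecreasing in $w$.
- **(P3)** $\phi(u,w)=\phi(\hat w,w)$ for $u\ge\hat w$.
- **(P4)** $\phi(\gamma,\gamma)\le(1-\theta)\phi(\alpha,0)+\theta\phi(\beta,\beta)$ for $0<\alpha<1<\beta$.

**Theorem 2.** *Fix $p$. For every space there are profiles $\phi\le\tilde\phi$ such that*
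$$\|M\|\approx e^{\phi(u,w)},\qquad \|\widetilde M\|\approx e^{\tilde\phi(u,w)}\qquad\text{on }\Gamma.\tag{2}$$
*Conversely, for any profiles $\phi\le\tilde\phi$, some connected locally finite graph with counting measure satisfies (2). The constants do not depend on the space or on the profiles.*

The first corollary answers Kosz's question.

**Corollary 3.** *Fix $p$ and let $\Delta=\Gamma\cap[0,1]^2$. The sets $\Omega^p(X)\cap[0,1]^2$ are exactly the convex $F_\sigma$ sets $\Omega_0\subset\Delta$ with $(\Omega_0+Q)\cap\Delta\subset\Omega_0$.*

*In particular, let $0\le\delta<1$, and let $F:[\delta,1]\to[0,1]$ be continuous, strictly increasing and strictly concave, with $F(u)\le u$. For $E\subset[\delta,1]$, the set*
$$\{(u,w):\delta\le u\le1,\ 0\le w<F(u)\}\cup\{(u,F(u)):u\in E\}$$
*occurs if and only if $E$ is $F_\sigma$.*

For example, the endpoint bound can hold exactly for rational $u$, but cannot hold exactly for irrational $u$.

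Condition (R4) does not follow from the others, as the set $\{w\le2u-1\}\cap\Gamma$ shows. It gives a sharp extrapolation theorem.

**Corollary 4.** *Let $0<s<1<q<\infty$. If $M$ is bounded on $L^{p,s}$ and from $L^{p,q}$ to $L^{p,\infty}$, then it is bounded on $L^{p,t}$ for $s\le t\le s+(1-s)q$. On some graph satisfying these hypotheses, it is bounded on $L^{p,t}$ for no other $t$. The same holds for $\widetilde M$.*

The case $p=1$ is not considered here.

### Method and credit

We show that norms of maximal operators are, up to constants, suprema of $\ell^q\to\ell^r$ norms of nonnegative matrices. We then classify these suprema.

The layered graphs of Section 5 and their gluing adapt Kosz's constructions [1–3], which originate in an idea of Stempak [8]. The test spaces of [1] correspond to constant matrices, whereas we need sparse random ones. Their analysis uses a discrepancy estimate in the style of Kahn and Szemerédi [5]. The matrix inequality behind (P4) is a form of Schur's test. Convex $F_\sigma$ sets also arise in the classical study of Lebesgue type sets of linear operators [7].

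## 2. Lorentz spaces

It suffices to consider $f\ge0$. Let $d_f(s)=\mu\{f>s\}$, let $f^*$ be the decreasing rearrangement, and let $f^{**}(t)=t^{-1}\int_0^tf^*$. Then
$$\|f\|_{p,q}=\|t^{1/p}f^*(t)\|_{L^q(dt/t)}=p^{1/q}\|s\,d_f(s)^{1/p}\|_{L^q(ds/s)}.$$
We use three standard facts:

- $\|f\|_{p,r}\lesssim\|f\|_{p,q}$ for $q\le r$.
- $tf^{**}(t)=\inf_{f=g+h}(\|g\|_1+t\|h\|_\infty)$. In particular, $f\mapsto f^{**}(t)$ is subadditive.
- Convolution with a geometrically decaying sequence is bounded on $\ell^q(\mathbb Z)$ for every $0<q\le\infty$.

**Lemma 5.**

(a) $\|f\|_{p,q}\approx\|(2^{k/p}f^*(2^k))_{k\in\mathbb Z}\|_q\approx\|(2^{k/p}f^{**}(2^k))_{k\in\mathbb Z}\|_q$.

(b) *With $\kappa=\min(1,r)$, we have $\|\sum f_n\|_{p,r}^\kappa\lesssim\sum\|f_n\|_{p,r}^\kappa$.*

(c) *If $\mu(E_j)\le2^j$ and $x_j\ge0$, then $\|\sum_jx_j2^{-j/p}\chi_{E_j}\|_{p,q}\lesssim\|x\|_q$.*

(d) *If $0<2\mu(Z_n)\le\mu(Z_{n+1})<\infty$ for all $n$, then $\|\sum_n\langle f\rangle_{Z_n}\chi_{Z_n}\|_{p,q}\lesssim\|f\|_{p,q}$.*

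*Proof.* The first equivalence in (a) follows from monotonicity of $f^*$. The second follows by convolution from
$$f^*(2^k)\le f^{**}(2^k)\le\sum_{j<k}2^{j-k}f^*(2^j),$$
since $p>1$. Subadditivity of $f^{**}$ then gives (b).

Let $g$ be the sum in (c). Since $\mu(\bigcup_{j<k}E_j)\le2^k$, we have $2^{k/p}g^*(2^k)\le\sum_{j\ge k}2^{(k-j)/p}x_j$. This proves (c).

For (d), define distinct integers $j_n$ by $2^{j_n-1}<\mu(Z_n)\le2^{j_n}$. Then $\langle f\rangle_{Z_n}\le f^{**}(2^{j_n-1})$, so (c) and (a) apply. ∎

Call disjoint finite sets $D_1,D_2,\dots$ *separated* if every point of $D_n$ has mass at least $2\mu(D_1\cup\dots\cup D_{n-1})$. The next lemma is a version of [1, Lemma 1].

**Lemma 6.** *If $f$ is supported on a union of separated sets $D_n$, then*
$$\|f\|_{p,q}\approx\big\|(\|f\chi_{D_n}\|_{p,q})_n\big\|_q .$$

*Proof.* For fixed $s$, each nonzero term of the sequence $(d_{f\chi_{D_n}}(s))_n$ is at least twice the preceding nonzero term. Hence $d_f(s)^{1/p}\approx\|(d_{f\chi_{D_n}}(s)^{1/p})_n\|_q$. Multiply by $s$ and take the $L^q(ds/s)$ norm. ∎

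## 3. The necessary conditions

All matrices below are finite and nonnegative. We write $\|A\|_{u,w}$ for the norm of $A:\ell^q\to\ell^r$.

**Lemma 7.** *For $A\ne0$, the function $\log\|A\|_{u,w}$ satisfies (P1)–(P4) on $\Gamma$.*

*Proof.* It is a supremum of continuous functions, hence lsc. Property (P2) is clear.

For convexity, let $(u,w)=(1-t)(u_0,w_0)+t(u_1,w_1)$ with $0<t<1$. Let $x\ge0$ with $\|x\|_{1/u}=1$. Factor $x=x_0^{1-t}x_1^t$ coordinatewise, where $x_k=x^{u_k/u}$ on the support of $x$, or $x_k=x$ if $u=0$. Then $\|x_k\|_{1/u_k}=1$. Two applications of Hölder's inequality give
$$\|Ax\|_{1/w}\le\|Ax_0\|_{1/w_0}^{1-t}\|Ax_1\|_{1/w_1}^t .$$

If $q\le\min(1,r)$, the $\min(1,r)$-triangle inequality in $\ell^r$ shows that $\|A\|_{u,w}$ is the largest $\ell^r$ norm of a column. This gives (P3).

Finally, $\|A\|_{\alpha,0}$ is the largest $\ell^{1/(1-\alpha)}$ norm of a row. By (1), $1-\gamma=(1-\theta)(1-\alpha)$ and $\gamma=\theta\beta$. Hölder's inequality therefore gives
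$$(Ax)_i=\sum_ja_{ij}^{1-\theta}a_{ij}^\theta x_j\le\|A\|_{\alpha,0}^{1-\theta}\Big(\sum_ja_{ij}^{1/\beta}x_j^{1/\gamma}\Big)^\gamma .$$
Raise this to the power $1/\gamma$ and sum over $i$. We obtain $\|A\|_{\gamma,\gamma}\le\|A\|_{\alpha,0}^{1-\theta}\|A\|_{\beta,\beta}^\theta$, which is (P4). ∎

### Proof of the first half of Theorem 2

Let $\mathcal M\in\{M,\widetilde M\}$. Given a finite set $J\subset\mathbb Z$ and sets $(E_j)_{j\in J}$ with $\mu(E_j)\le2^j$, put
$$f_x=\sum_{j\in J}|x_j|2^{-j/p}\chi_{E_j},\qquad N_i(x)=2^{i/p}(\mathcal Mf_x)^{**}(2^i).$$
Each $N_i$ is a seminorm on $\mathbb R^J$ that depends only on $(|x_j|)$.

Let $\mathcal A(\mathcal M)$ consist of the matrices $A$, indexed by finite subsets of $\mathbb Z$, such that for some choice of the sets $E_j$,
$$(Ax)_i\le N_i(x)\quad\text{for every row }i\text{ and every }x\ge0 .$$
This family does not depend on $q$ or $r$. We claim that
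$$\|\mathcal M\|\approx\sup_{A\in\mathcal A(\mathcal M)}\|A\|_{u,w}.\tag{3}$$
The bound $\gtrsim$ follows from Lemma 5(a),(c).

For the reverse bound, monotone convergence lets us assume that $f$ is simple and supported on a set of finite measure. Choose $j_0<j_1$ with $f^*(2^{j_0})=\|f\|_\infty$ and $f^*(2^{j_1})=0$. For $j_0<j\le j_1$, set
$$E_j=\{f>f^*(2^j)\},\qquad \xi_j=2^{j/p}f^*(2^{j-1}).$$
Then $\mu(E_j)\le2^j$ and $\|\xi\|_q\lesssim\|f\|_{p,q}$. Considering the first $E_j$ that contains a given point shows that $f\le f_\xi$ almost everywhere.

By Hahn–Banach, there is a linear functional dominated by $N_i$ and equal to $N_i$ at $\xi$. Replacing its coefficients by their absolute values preserves both properties. For any finite $I\subset\mathbb Z$, these functionals form the rows of a matrix $A\in\mathcal A(\mathcal M)$, and
$$\big\|(2^{i/p}(\mathcal Mf)^*(2^i))_{i\in I}\big\|_r\le\|A\xi\|_r\lesssim\|A\|_{u,w}\|f\|_{p,q}.$$
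Letting $I$ increase to $\mathbb Z$ proves (3).

Testing on the indicator of a ball gives $\|\mathcal M\|\gtrsim1$. Properties (P1)–(P4) are preserved by suprema. Hence
$$\max\Big(0,\ \sup_{A\in\mathcal A(\mathcal M)}\log\|A\|_{u,w}\Big)$$
is a profile satisfying (2). The two profiles are ordered because $\mathcal A(M)\subset\mathcal A(\widetilde M)$. ∎

### Proof of necessity in Theorem 1

First we exclude $r<q$. An infinite metric space contains infinitely many disjoint balls. Either their measures have infimum zero, or their finite unions have unbounded measures. So for infinitely many $j\in\mathbb Z$ there is an open set $E_j$ with $2^{j-1}<\mu(E_j)\le2^j$.

Let $f$ be the sum of $n$ of the functions $2^{-j/p}\chi_{E_j}$. Since the sets are open, $Mf\ge f$. Lemma 5(a),(c) gives $\|f\|_{p,r}\gtrsim n^{1/r}$ and $\|f\|_{p,q}\lesssim n^{1/q}$. Thus $\widetilde\Omega^p(X)\subset\Omega^p(X)\subset\Gamma$.

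By (2), each of these two sets is the set where a profile is finite. So (P1)–(P4) give (R1)–(R4).

Finally, suppose that the region of $\mathcal M$ at $p$ is nonempty. By (R2) and (R3) it contains $(1,0)$. Apply the $L^{p,1}\to L^{p,\infty}$ bound to $(f-f^*(2^k))_+$. This gives a constant $C_0$, independent of $f$ and $k$, such that
$$(\mathcal Mf)^*(2^k)\le f^*(2^k)+C_0\sum_{j<k}2^{(j-k)/p}f^*(2^j).$$
For $p_1>p$, multiply by $2^{k/p_1}$ and use convolution. It follows that $\mathcal M$ is bounded on every $L^{p_1,q}$, so its region at $p_1$ is $\Gamma$. ∎

## 4. Every profile comes from matrices

**Lemma 8.** *For all positive integers $K,R,C$, there is a matrix $B$ with entries in $\{0,1\}$ such that, on $\Gamma$,*
$$\|B\|_{u,w}\gtrsim K^{-1}(KR)^{1-u}(KC)^w$$
*and*
$$\|B\|_{u,w}\lesssim\begin{cases}K^{-1}(KR)^{1-u}(KC)^w+C^w+R^{1-u},&u<1,\\ C^w,&u\ge1.\end{cases}$$

*Proof.* Let $B_0$ have $KC$ rows and $KR$ columns, with independent entries equal to $1$ with probability $1/K$ and to $0$ otherwise. Obtain $B$ by simultaneously setting to zero every row of $B_0$ with sum greater than $8R$ and every column with sum greater than $8C$.

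*Step 1: many entries survive.* Let $Z$ be the sum of the entries of $B$, and let $\Lambda=KRC$. Given that an entry of $B_0$ is $1$, Markov's inequality shows that its row is erased with probability at most $1/8$. The same holds for its column. Hence $\mathbb EZ\ge3\Lambda/4$. Also $\mathbb EZ^2\le\Lambda^2+\Lambda\le2\Lambda^2$. By Cauchy–Schwarz,
$$\mathbb P(Z\ge\Lambda/4)\ge1/8.\tag{4}$$

*Step 2: discrepancy.* For $m,k\ge0$, define
$$\Psi(m,k)=\int_1^\infty\min(\tau m,k)\,\frac{d\tau}{\tau^2}.$$
This equals $m\log(ek/m)$ if $0<m\le k$, and equals $k$ if $m\ge k$.

Let $B(I,J)$ be the sum of the entries in a set $I$ of $m$ rows and a set $J$ of $n$ columns. We claim that, with probability greater than $7/8$, all such pairs satisfy
$$B(I,J)\le8D,\qquad\text{where }D=\frac{mn}K+\Psi(m,Cn)+\Psi(n,Rm).\tag{5}$$
If $m>Cn$ or $n>Rm$, this follows from the bounds on column and row sums.

So let $1\le m\le Cn$ and $1\le n\le Rm$, and put $\nu=mn/K$. Then $D\ge\nu+m+n$. We have
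$$\binom{KC}m\le\Big(\frac{eKC}m\Big)^m=e^{\Psi(m,Cn)}\Big(\frac m\nu\Big)^m,$$
and similarly for the columns. There are therefore at most $(eD/\nu)^D$ pairs $(I,J)$ of these sizes. For each pair, Chernoff's bound and $8>e^2$ give
$$\mathbb P\big(B_0(I,J)\ge8D\big)\le\Big(\frac{e\nu}{8D}\Big)^{8D}\le\Big(\frac{eD}\nu\Big)^{-8D}.$$
The total probability of failure is at most $\sum_{m,n\ge1}e^{-7(m+n)}<1/8$, which proves the claim.

By (4), we can fix $B$ satisfying both (5) and $Z\ge\Lambda/4$.

*Step 3: the lower bound.* Rows with sum less than $R/8$ contribute at most $\Lambda/8$ to $Z$. All row sums are at most $8R$, so at least $KC/64$ rows have sum at least $R/8$. Testing on the constant vector gives the lower bound.

*Step 4: the upper bound.* If $u\ge1$, the column sums give $\|B\|_{u,w}\le(8C)^w$. If $u<1$ and $w=0$, the row sums give $\|B\|_{u,0}\le(8R)^{1-u}$.

It remains to treat $1<q\le r<\infty$. For $x,y\ge0$, put $m(s)=\#\{i:y_i>s\}$ and $n(t)=\#\{j:x_j>t\}$. Then
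$$y\cdot Bx=\int_0^\infty\!\!\int_0^\infty B(\{y>s\},\{x>t\})\,ds\,dt .$$
We apply (5) and integrate the three terms of $D$. The first gives
$$K^{-1}\|x\|_1\|y\|_1\le K^{-1}(KR)^{1-u}(KC)^w\|x\|_q\|y\|_{r'} .$$
For the second, use rearrangements with respect to counting measure:
$$\iint\min(\tau m(s),Cn(t))\,ds\,dt=\int_0^\infty y^*(z/\tau)\,x^*(z/C)\,dz\le\tau^{1/r'}C^{1/r}\|y\|_{r'}\|x\|_r .$$
Integration against $\tau^{-2}d\tau$ gives at most $rC^w\|x\|_q\|y\|_{r'}$.

Symmetrically, the third term gives at most $q'R^{1-u}\|x\|_q\|y\|_{q'}$. Since $\|y\|_{q'}\le\|y\|_{r'}$, duality completes the proof. ∎

**Proposition 9.** *For every profile $\phi$, there is a sequence of matrices $A_k=\lambda_kB_k$ such that $\sup_k\|A_k\|_{u,w}\approx e^{\phi(u,w)}$ on $\Gamma$. Here $\lambda_k>0$, and $B_k$ has entries in $\{0,1\}$ and no zero row.*

*Proof.* First, $\phi$ is the supremum of countably many functions
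$$\ell(u,w)=c+a(1-u)+bw,\qquad a,b\ge0 .$$
If $\phi\equiv\infty$, use constants. Otherwise, extend $\phi$ to the plane by the value $\phi(u,w_+)$ when $(u,w_+)\in\Gamma$, and by $\infty$ elsewhere. The extension is proper, convex and lsc, so it is the supremum of its affine minorants. Countably many suffice by Lindelöf's theorem. The extension does not increase along $Q$, which forces $a,b\ge0$.

It therefore suffices, for each such $\ell\le\phi$, to find $A=\lambda B$ with
$$e^{\ell}\lesssim\|A\|_{u,w}\lesssim e^\phi .$$

Put $H(w)=\phi(\hat w,w)$. By (P3), $H=\phi(U,\cdot)$ on $[0,U]$ for every $U\ge1$. So $H$ is convex and nondecreasing. By (P2) and (P3), $H(w)\le\phi(u,w)$ on $\Gamma$.

We claim that some $\sigma\in[0,\min(a,b)]$ satisfies
$$c+bw+\sigma(1-w)\le H(w)\qquad(w\ge0),\tag{6}$$
$$c+a(1-u)+\sigma u\le\phi(u,0)\qquad(0\le u<1).\tag{7}$$
For each $\beta>1$ with $H(\beta)<\infty$, define $\sigma_\beta$ by
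$$H(\beta)=c+b\beta+\sigma_\beta(1-\beta).$$
Let $\sigma$ be the supremum of $0$ and all the $\sigma_\beta$. Then (6) holds for $w>1$. Every remaining requirement is a non-strict upper bound on $\sigma$ that is satisfied by $0$. It suffices to check these bounds for each $\sigma_\beta$.

- The inequality $H(\beta)\ge\ell(\beta,\beta)$ gives $\sigma_\beta\le a$.
- The inequalities $H(\beta)\ge H(1)\ge c+b$ give $\sigma_\beta\le b$.
- The affine function $c+bw+\sigma_\beta(1-w)$ equals $H$ at $\beta$ and is at most $H$ at $1$. By convexity it is at most $H$ on $[0,1]$.
- For $0<\alpha<1$, relations (1) and (P4) give
$$(1-\theta)\big[c+a(1-\alpha)+\sigma_\beta\alpha\big]+\theta H(\beta)=\ell(\gamma,\gamma)\le(1-\theta)\phi(\alpha,0)+\theta H(\beta).$$
This is (7) at $u=\alpha$. At $u=0$, (7) does not involve $\sigma$.

The claim follows. Apply Lemma 8 with
$$K=\lceil e^\sigma\rceil,\qquad R=\lceil e^{a-\sigma}\rceil,\qquad C=\lceil e^{b-\sigma}\rceil,$$
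and put $\lambda=e^{c+\sigma}$. Then $\lambda K^{-1}(KR)^{1-u}(KC)^w\approx e^\ell$. By (6), $\lambda C^w\lesssim e^{H(w)}\le e^\phi$. By (7), $\lambda R^{1-u}\lesssim e^{\phi(u,0)}\le e^\phi$ for $u<1$. Thus $\lambda B$ has the required bounds. Deleting its zero rows does not change its norms. ∎

## 5. From matrices to graphs

In this section $q\le r$.

A *block* is a finite connected graph $Y$ with its path metric, positive vertex masses, and a root $o$ carrying half of the total mass. Let $L$ and $\widetilde L$ be its centered and uncentered maximal operators, formed using only balls that **do not contain $o$**. Both are zero at $o$. Testing on a non-root vertex gives $\|L\|,\|\widetilde L\|\gtrsim1$.

**Lemma 10.** *Fix $p$, and let $A=\lambda B$ be a matrix of the form in Proposition 9. There are blocks of two types with the following properties for all $q\le r$.*

- *Type I: $\|L\|\approx\|\widetilde L\|\approx1+\|A\|_{u,w}$.*
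- *Type II: $\|\widetilde L\|\approx1+\|A\|_{u,w}$ and $\|L\|\approx1$. The last estimate holds for every first Lorentz index in $(1,\infty)$.*

*Proof.* Let $B=(b_{ij})$ have $m$ rows and $n$ columns.

*Construction.* Take disjoint finite sets $S_1,\dots,S_n,T_1,\dots,T_m$ with $|S_1|=1$. Give each point of $S_j$ the mass $s_j$ and each point of $T_i$ the mass $t_i$, where
$$s_j^{p-1}=|S_j|,\qquad \lambda^pt_i^{p-1}=|T_i| .$$
Thus
$$\mu(S_j)^{1/p}=s_j,\qquad\mu(T_i)^{1/p}=\lambda t_i.\tag{8}$$
Choose the cardinalities successively, so large that the sets are separated in the order listed. Also make each $|T_i|$ divisible by every $|S_j|$. Write $S=\bigcup S_j$ and $T=\bigcup T_i$. Note that $s_j\ge1$, $t_i\ge2^i$ and $t_i\ge2\mu(S)$.

Choose maps $\pi_j:T\to S_j$ such that, for each $i$, all points of $S_j$ have equally many preimages in $T_i$. For $y\in T_i$, put
$$U_y=\{y\}\cup\{\pi_j(y):b_{ij}=1\}.$$

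For type I, join each $y\in T$ to the other points of $U_y$. Add a root joined to all of $S$. Put $V_y=U_y$ and $T'=\emptyset$.

For type II, add a set $T'=\{y':y\in T\}$ of new vertices, each of mass $1/|T|$. Join $y'$ to all of $U_y$. Add a root joined to all of $S\cup T$. Put $V_y=U_y\cup\{y'\}$.

In both cases the root receives the total mass of the other vertices, and the graph is connected. The balls missing the root are the non-root singletons and the sets $V_y$. The center of $V_y$ is $y$ in type I and $y'$ in type II. For $y\in T_i$ we have $t_i\le\mu(V_y)\le2t_i$.

*Reduction to one operator.* Define $Pf(y)=\langle f\rangle_{V_y}$ on $T$, and $Pf=0$ elsewhere. Then
$$Pf\le\widetilde Lf\le f+Pf+(\max Pf)\chi_{S\cup T'} .$$
In type I we also have $Pf\le Lf\le\widetilde Lf$. Every point of $T$ has mass at least $\mu(S\cup T')$, so the last term above has norm at most $\|Pf\|_{p,r}$.

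In type II,
$$Lf\le f+\Big(\max_{S\cup T}f\Big)\chi_{T'} .$$
Every point of $S\cup T$ has mass at least $1=\mu(T')$. Hence $\|L\|\approx1$ for every first index.

It remains to prove that
$$\|A\|_{u,w}\lesssim\|P\|\lesssim1+\|A\|_{u,w}.$$

*Lower bound.* For $x\ge0$, take $f=\sum_jx_js_j^{-1}\chi_{S_j}$. On $T_i$ we have $Pf\ge(Bx)_i/(2t_i)$. By (8) and Lemma 6, $\|f\|_{p,q}\approx\|x\|_q$ and $\|Pf\|_{p,r}\gtrsim\|Ax\|_r$.

*Upper bound.* Given $f\ge0$, put $x_j=\|f\chi_{S_j}\|_{p,r}$. Since $q\le r$, Lemma 6 gives $\|x\|_q\lesssim\|f\|_{p,q}$. For $y\in T_i$,
$$Pf(y)\le f(y)+\sum_jb_{ij}\frac{s_j}{t_i}f(\pi_jy)+\frac{f(y')}{|T|t_i},\tag{9}$$
where the last term is absent in type I.

On $T_i$, the distribution function of $f\circ\pi_j$ is $\mu(T_i)/\mu(S_j)$ times that of $f\chi_{S_j}$. By (8), the $L^{p,r}(T_i)$ norm of $(s_j/t_i)f\circ\pi_j$ is therefore exactly $\lambda x_j$.

Apply Lemmas 5(b) and 6 to the middle term of (9). If $r\ge1$, its $L^{p,r}(T)$ norm is $\lesssim\|Ax\|_r$. If $r<1$, its norm is
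$$\lesssim\Big(\sum_jx_j^r\sum_ia_{ij}^r\Big)^{1/r}\le\|A\|_{u,w}\|x\|_r .$$
In both cases it is $\lesssim\|A\|_{u,w}\|x\|_q$.

The last term of (9) has $L^{p,r}(T_i)$ norm at most
$$(|T|t_i)^{1/p-1}\|f\|_{p,r}\le2^{-i/p'}\|f\|_{p,r}.$$
By Lemma 6, its norm on $T$ is $\lesssim\|f\|_{p,q}$. The first term of (9) obeys the same bound. ∎

**Lemma 11.** *For any sequence of blocks $Y_k$, there is a connected locally finite graph with counting measure on which*
$$\|M\|\approx\sup_k\|L_{Y_k}\|,\qquad\|\widetilde M\|\approx\sup_k\|\widetilde L_{Y_k}\|$$
*simultaneously for all $p$ and all $q\le r$.*

*Proof.* Multiplying a measure by a constant changes none of the operator norms. So we may rescale the blocks to make them separated, with all masses at least $1$. Join the root $o_k$ to $o_{k+1}$ for each $k$. Call the resulting weighted graph $X$, and put $Z_k=Y_1\cup\dots\cup Y_k$.

The balls of $X$ containing no root are exactly the root-free balls of the blocks, with the same centers. This gives the lower bounds on $X$.

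Any other ball is finite and connected. If $o_k$ is its root of largest index, then the ball lies in $Z_k$ and has mass at least $\mu(\{o_k\})\ge\mu(Z_k)/3$. Therefore
$$Mf\le\sum_k\chi_{Y_k}L_{Y_k}(f|_{Y_k})+3\sum_k\langle f\rangle_{Z_k}\chi_{Z_k},$$
and likewise for $\widetilde M$. By Lemma 6 and $\ell^q\subset\ell^r$, the first sum has $L^{p,r}$ norm $\lesssim\sup_k\|L_{Y_k}\|\,\|f\|_{p,q}$. Lemma 5(d) bounds the second sum. This proves the equivalences on $X$.

It remains to remove the weights. Round every mass up to an integer. This changes the measure by a factor of at most $2$, so the equivalences persist. Replace each vertex $x$ by a clique of $\mu(\{x\})$ vertices. Join two cliques completely whenever the original vertices were adjacent. Give the new graph $X'$ counting measure.

The projection $\pi:X'\to X$ preserves measure. Balls of radius at most $1$ in $X'$ are singletons, and $B(x',s)=\pi^{-1}B(\pi x',s)$ for $s>1$. Let $\bar f(x)$ be the average of $f$ over $\pi^{-1}(x)$. For either maximal operator,
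$$\mathcal M_{X'}(g\circ\pi)=(\mathcal M_Xg)\circ\pi,\qquad \mathcal M_{X'}f\le f+(\mathcal M_X\bar f)\circ\pi .$$
The map $f\mapsto\bar f$ is a contraction on $L^1$ and on $L^\infty$, so $\bar f^{**}\le f^{**}$. Lemma 5(a) now gives $\|\mathcal M_{X'}\|\approx\|\mathcal M_X\|$. ∎

### Proof of the second half of Theorem 2

Apply Proposition 9 to $\phi$ and to $\tilde\phi$. Use type I blocks for the first sequence of matrices and type II blocks for the second. Combine all these blocks by Lemma 11. Since $0\le\phi\le\tilde\phi$, we obtain $\|M\|\approx e^\phi$ and $\|\widetilde M\|\approx\max(e^\phi,e^{\tilde\phi})=e^{\tilde\phi}$. ∎

## 6. Every admissible set comes from a profile

**Proposition 12.** *For every admissible set $\Omega$, there is a profile $\phi$ with $\{\phi<\infty\}=\Omega$.*

*Proof.* If $\Omega=\emptyset$, take $\phi\equiv\infty$. Otherwise, (R2) and (R3) show that
$$I=\{u:(u,0)\in\Omega\},\qquad J=\{w:(\hat w,w)\in\Omega\}$$
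are intervals, with $[1,\infty)\subset I$ and $0\in J$. They also show that $\Omega\subset I\times J$.

Define $g,h:[0,\infty)\to[0,\infty]$ to be infinite outside $I$ and $J$, respectively. On these intervals, set:

- $g=0$ if $I$ is closed, and $g(u)=\big(\frac1{u-\delta}-\frac1{1-\delta}\big)_+$ if $I=(\delta,\infty)$;
- $h(w)=w^2$ if $J$ is closed, and $h(w)=w^2+\frac w{d-w}$ if $J=[0,d)$ with $d<\infty$.

Both functions are convex and lsc. The function $g$ is nonincreasing and vanishes on $[1,\infty)$. The function $h$ is nondecreasing, with $h(0)=0$ and $h(w)\ge w^2$.

Write $\Omega=\bigcup_{n\ge1}\Omega_n$ with $\Omega_n$ compact. Let $\mathcal E\subset\Omega\times[0,\infty)$ consist of the following points:

1. $(z,\ n+|z|^2)$, for $z\in\Omega_n$;
2. $((\hat w,w),\ h(w))$, for $w\in J$;
3. $((\gamma,\gamma),\ (1-\theta)g(\alpha)+\theta h(\beta))$, for $0<\alpha<1<\beta$ with $\alpha\in I$ and $\beta\in J$.

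Every $(z,\tau)\in\mathcal E$ satisfies
$$|z|^2\le2+2\tau.\tag{10}$$

*Claim. If $(z_k,\tau_k)\in\mathcal E$, the $\tau_k$ are bounded, and $z_k\to z$, then $z\in\Omega$.*

We may assume that all the points are of the same kind. For the first kind, use compactness of the $\Omega_n$. For the second, use lower semicontinuity of $h$.

For the third kind, $J$ contains a number greater than $1$, so $(1,1)\in\Omega$. Pass to a subsequence along which $\alpha_k,\theta_k,\gamma_k$ converge to $\alpha,\theta,\gamma$. We may assume $\gamma<1$. Since $1-\gamma=(1-\theta)(1-\alpha)$, both $\theta$ and $\alpha$ are less than $1$. Thus $g(\alpha_k)$ is bounded, and so $\alpha\in I$.

If $\alpha=0$, then $(0,0)\in\Omega$, and convexity gives $z\in\Omega$.

If $\alpha>0$, then $\gamma\ge\alpha>0$. The inequality $\gamma_k\beta_k=\theta_k\beta_k^2\le\tau_k$ shows that $\beta_k$ is bounded, so we may assume $\beta_k\to\beta$. The relations (1) pass to the limit and give $\theta>0$ and $\beta>1$. Hence $h(\beta_k)$ is bounded, and so $\beta\in J$. Now (R4) gives $z\in\Omega$. This proves the claim.

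Let $\phi_0:\mathbb R^2\to[0,\infty]$ be the function whose epigraph is the closure of
$$\operatorname{conv}\mathcal E+\big(Q\times[0,\infty)\big).$$
It satisfies (P1) and (P2), and $\phi_0(z)\le\tau$ for all $(z,\tau)\in\mathcal E$. In particular, it is finite on $\Omega$.

Conversely, suppose that $z\in\Gamma$ and $\phi_0(z)<\tau<\infty$. By Carathéodory's theorem in $\mathbb R^3$,
$$z=\lim_{k\to\infty}\Big(\sum_{i=1}^4\lambda_{ik}z_{ik}+\zeta_k\Big),\qquad\sum_{i=1}^4\lambda_{ik}\tau_{ik}\le\tau .$$
Here $(z_{ik},\tau_{ik})\in\mathcal E$, $\zeta_k\in Q$, and the $\lambda_{ik}$ are convex weights. Pass to a subsequence along which $\lambda_{ik}\to\lambda_i$ for each $i$.

If $\lambda_i>0$, then $\tau_{ik}$ is bounded. By (10) and the claim, we may assume that $z_{ik}\to z_i\in\Omega$. If $\lambda_i=0$, then (10) gives
$$|\lambda_{ik}z_{ik}|^2\le2\lambda_{ik}^2+2\lambda_{ik}\tau\to0 .$$
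It follows that $\zeta_k$ converges to a point of $Q$. So $z\in\Omega$ by convexity and (R2).

Finally, define on $\Gamma$
$$\phi(u,w)=\max\{\phi_0(u,w),\ g(u),\ h(w)\}.$$
This function satisfies (P1) and (P2), and it is finite exactly on $\Omega$.

If $u\ge\hat w$, then $g(u)=0$ and $\phi_0(u,w)\le\phi_0(\hat w,w)\le h(w)$. Thus $\phi(u,w)=h(w)$, which gives (P3).

For (P4), we may assume $\alpha\in I$ and $\beta\in J$. By (1) and convexity, $g(\gamma)\le(1-\theta)g(\alpha)$ and $h(\gamma)\le\theta h(\beta)$. Using also the points of the third kind, we obtain
$$\phi(\gamma,\gamma)\le(1-\theta)g(\alpha)+\theta h(\beta)\le(1-\theta)\phi(\alpha,0)+\theta\phi(\beta,\beta).\qquad∎$$

## 7. Completion of the proofs

### Proof of sufficiency in Theorem 1

Let $(\Omega^p)$ be an admissible family. We first show that gluing suitable type I blocks realizes this family for both operators. We also show that gluing the corresponding type II blocks realizes it for $\widetilde M$. In the type II case, $M$ has region $\Gamma$ for every $p$, by Lemmas 10 and 11.

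Suppose that some $\Omega^{p_0}$ is neither $\emptyset$ nor $\Gamma$. Propositions 12 and 9 and Lemmas 10 and 11 realize this set at $p_0$. By the necessity already proved, the resulting region is $\emptyset$ for $p<p_0$ and $\Gamma$ for $p>p_0$. The given family has the same property, so the two families agree.

Otherwise, every $\Omega^p$ is $\emptyset$ or $\Gamma$. The set $\{p:\Omega^p=\Gamma\}$ is then one of
$$(1,\infty),\qquad[p_0,\infty),\qquad(p_0,\infty),\qquad\emptyset,$$
with $1<p_0<\infty$. For each integer $t\ge3$, use the construction of Lemma 10 with $B=(1)$, $|S_1|=1$ and $t_1=t$. In the four cases, respectively, take
$$|T_1|=1,\qquad\lceil t^{p_0-1}\rceil,\qquad\lceil t^{p_0-1}\log t\rceil,\qquad2^t .$$
Each of these blocks is an instance of that construction for *every* $p$, with $\lambda^p=|T_1|t^{1-p}$. These numbers are bounded in $t$ exactly for the required values of $p$. Lemmas 10 and 11 therefore give the required family.

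Now take the type I blocks for $(\Omega^p)$ together with the type II blocks for $(\widetilde\Omega^p)$, and apply Lemma 11. The centered region is $\Omega^p$, and the uncentered region is $\Omega^p\cap\widetilde\Omega^p=\widetilde\Omega^p$. ∎

In particular, any admissible set occurs at any prescribed $p$ for both operators: complete it to a family using $\emptyset$ below $p$ and $\Gamma$ above $p$.

### Proof of Corollary 3

Necessity follows from (R1) and (R2). Conversely, put $\Omega=(\Omega_0+Q)\cap\Gamma$. This set is convex and $\sigma$-compact, and it satisfies (R2) and (R3). It has no point with $w>1$, so (R4) is vacuous. Its intersection with $[0,1]^2$ is $\Omega_0$, so Theorem 1 applies.

The set in the second assertion is convex by strict concavity of $F$. It satisfies the condition involving $Q$ because $F$ is strictly increasing. Since $F$ is continuous, the set is $F_\sigma$ exactly when $E$ is. ∎

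### Proof of Corollary 4

Put $\alpha=1/q$ and $\beta=1/s$. Then $1/\gamma=s+(1-s)q$, so (R4) and convexity give the stated bounds.

For sharpness, take
$$\Omega=\Big\{(u,w)\in\Gamma:\ \frac{(1-u)_+}{1-\alpha}+\frac w\beta\le1\Big\}.$$
Conditions (R1)–(R3) are immediate. Suppose that $(\alpha_1,0),(\beta_1,\beta_1)\in\Omega$ with $0<\alpha_1<1<\beta_1$. The defining inequality then holds at $(\alpha_1,0)$ and at $(1,\beta_1)$, hence on the segment between them. This gives (R4).

The set $\Omega$ contains $(\alpha,0)$ and meets the diagonal exactly in $\{(v,v):\gamma\le v\le\beta\}$. Theorem 1 realizes it for both operators. ∎
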